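# Inflationary perturbation spectra to all slow-roll orders, exact in the quartic dispersion, in the effective field theory of inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the effective field theory (EFT) of inflation, the extrinsic-curvature operators give the curvature perturbation a dispersion relation with time-dependent $k^2$ and $k^4$ terms. Slow-roll expansions of arbitrary order are available when the $k^4$ term is absent. We derive the expansion of the scalar spectrum to every order with this term present and of any size, keeping the full mixing with gravity. A Darboux transformation determines all the coefficients as iterated sums of rational functions. We prove that the truncation error is uniform over the whole range from k-inflation to ghost inflation, including a sound speed that passes through zero. The spectrum is given explicitly through second order, which fixes the spectral index through third order and its running through fourth order. For small EFT coefficients we obtain the complete second-order spectrum with exact constants.

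## I. Introduction

Inflation explains the origin of cosmic structure as amplified vacuum fluctuations [1]. The EFT of inflation describes these fluctuations in single-clock models without reference to a particular high energy theory [2]. Its quadratic operators change the scalar sound speed and add a term of order $k^4$ to the squared frequency. This term is a correction in ordinary slow-roll models and dominates in ghost inflation [3]. There are also models that pass from one regime to the other [4].

For linear dispersion the slow-roll expansion is well developed. The Green's function method [5] has been carried to third order [6,7], and Giarè has recently given the spectra of canonical inflation and k-inflation at arbitrary order [8]. The generalized slow-roll treatment of the EFT [9] also assumes that the $k^4$ term vanishes.

Much less is known for quartic dispersion. With frozen coefficients the modes are Whittaker functions, which give the spectrum for any ratio of the two gradient terms [10,11]. That solution misses the change of the ratio during freeze-out, which is already a first-order effect. The uniform asymptotic approximation does include time dependence [12]. Ding, Qiao, Wu, Zhu and Wang [13] used it to compute the EFT spectra through second order. Their calculation treats the $k^4$ coefficient as small, has an intrinsic error of about 0.15%, and starts from a decoupling-limit action that omits some second-order terms in the amplitude.

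The purpose of this paper is to remove these restrictions together with the restriction to second order. Theorem 1 establishes the slow-roll expansion with a remainder that is uniform in the ratio of the gradient terms. Theorem 2 determines every coefficient, and Theorem 3 evaluates them through second order. To our knowledge, not even the complete first-order correction has been given before for a general ratio.

In Sec. II we reduce the EFT action and define the slow-roll parameters. In Sec. III we derive the spectra and compare them with earlier results. Section IV contains our conclusions, and three appendices contain the estimates.

## II. The effective field theory of inflation

We use the unitary-gauge action of Refs. [2,13],

$$
\begin{aligned}
S=\int d^4x\sqrt{-g}\,\Big\{&M_{\rm Pl}^2\Big[\frac R2+\dot Hg^{00}-3H^2-\dot H\Big]+\frac{M_2^4}{2}(g^{00}+1)^2\\
&-\frac{\bar M_1^3}{2}(g^{00}+1)\delta K-\frac{\bar M_2^2}{2}\delta K^2-\frac{\bar M_3^2}{2}\delta K^\mu_\nu\delta K^\nu_\mu\Big\}.
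\end{aligned}\tag{2.1}
$$

Write $N=\ln a$, $\epsilon_1=-\partial_N\ln H$ and $\epsilon_{n+1}=\partial_N\ln\epsilon_n$, and define

$$
g=1-\frac{\bar M_3^2}{M_{\rm Pl}^2},\quad \theta=g-\frac{\bar M_1^3}{2HM_{\rm Pl}^2},\quad d=\frac{\bar M_2^2+\bar M_3^2}{2M_{\rm Pl}^2},\quad E=\epsilon_1+\frac{2M_2^4}{H^2M_{\rm Pl}^2}.\tag{2.2}
$$

### A. Scalar perturbations

Let the spatial metric be $a^2e^{2\mathcal R}\delta_{ij}$ and the lapse $1+n/H$. The scalar shift can be traded for $\delta K$. The quadratic Lagrangian of one Fourier mode, divided by $M_{\rm Pl}^2a^3$, is then

$$
3g(\dot{\mathcal R}-n)^2-2\,\delta K\,(g\dot{\mathcal R}-\theta n)-d\,\delta K^2+En^2+\frac{k^2}{a^2}\Big(\mathcal R^2+\frac{2n\mathcal R}{H}\Big).
$$

Eliminating $\delta K$ and $n$, and integrating the $\mathcal R\dot{\mathcal R}$ term by parts, gives

$$
S=M_{\rm Pl}^2\int\frac{dt\,d^3k}{(2\pi)^3}\,a^3\Big[A|\dot{\mathcal R}|^2-\Big(B\frac{k^2}{a^2}+C\frac{k^4}{a^4H^2}\Big)|\mathcal R|^2\Big].\tag{2.3}
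$$

With $D=\theta^2+d(3g+E)$, the coefficients are

$$
A=\frac gD\big[(g+3d)E+3(g-\theta)^2\big],\quad B=(1+\epsilon_1+\partial_N)\frac{g(\theta+3d)}{D}-1,\quad C=\frac dD.\tag{2.4}
$$

No decoupling limit has been taken. The same reduction is known for a wider class of theories [14]. We assume $A>0$ and $C>0$, and allow $c_s^2=B/A$ to have either sign.

Introduce a time variable adapted to the quartic term, together with two background functions:

$$
\tau=\int_N^\infty\sqrt{\frac CA}\,\frac{dN}{a^2H^2},\qquad z^2=\frac{2M_{\rm Pl}^2a\sqrt{AC}}{H},\qquad \chi=\frac{\tau a^2H^2B}{2C}.
$$

The mode equation becomes

$$
\partial_\tau(z^2\partial_\tau\mathcal R)+z^2\Big(k^4+\frac{2\chi k^2}{\tau}\Big)\mathcal R=0.\tag{2.5}
$$

From now on a prime means $d/d\ell$, where $\ell=\ln\tau$. We set

$$
W=\frac{\tau}{z^2},\qquad \mu=\frac{W'}{2W},\qquad m=\mu+\frac12,\qquad w=m+i\chi,\qquad y=\ln(2k^2\tau).\tag{2.6}
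$$

Apart from a normalization, the background is described by $\mu(\ell)$ and $\chi(\ell)$. Linear dispersion corresponds to $\chi\to\infty$, and purely quartic dispersion to $\chi=0$.

### B. Tensor perturbations

The tensor Lagrangian is $\frac18M_{\rm Pl}^2a^3[g\dot\gamma_{ij}^2-(\partial\gamma_{ij})^2/a^2]$, with $g>0$ and $c_t^2=1/g$. The tensor spectrum is therefore 16 times the scalar spectrum for $(A,B,C)=(g,1,0)$.

### C. Slow-roll parameters

Put $\epsilon_f=\partial_N\ln f$ for $f=A,B,C,g$, and define

$$
\chi_0=\frac{B}{4\sqrt{AC}},\qquad \epsilon_\tau=\epsilon_1+\frac{\epsilon_C-\epsilon_A}{4},\qquad \epsilon_\mu=2\epsilon_1+\frac{\epsilon_A+3\epsilon_C}{4}.
$$

Let $\langle\chi\rangle=\sqrt{1+\chi^2}$. By *slow roll* we mean that the following hold at all times, with $\varepsilon\ll1$:

- The $j$th $N$-derivatives of $\epsilon_1,\epsilon_A,\epsilon_C$ are $O(\varepsilon^{j+1})$ for $j\ge0$.
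- $\chi_0$ is bounded below, and $\partial_N^j\chi_0=O(\varepsilon^j\langle\chi_0\rangle)$.

No upper bound is placed on $\chi_0$.

The rate $\lambda=-d\ell/dN$ is given by

$$
\frac1\lambda=\int_0^\infty dv\,\exp\Big[-2\int_N^{N+v}(1-\epsilon_\tau)\,dN\Big],
$$

and so inherits these bounds. With $x=k/(aH)$, the exact relations to the flow parameters are

$$
\lambda=2(1-\epsilon_\tau)+\partial_N\ln\lambda,\qquad \mu=\frac{3-\epsilon_1+\epsilon_A+\partial_N\ln\lambda}{2\lambda},\qquad \chi=\frac{2\chi_0}{\lambda},\qquad e^y=\frac{2x^2}{\lambda}\sqrt{\frac CA}.\tag{2.7}
$$

Iteration gives $\lambda=2-2\epsilon_\tau-\partial_N\epsilon_\tau+O(\varepsilon^3)$ and $\mu=\frac34+\frac14\epsilon_\mu+O(\varepsilon^2)$. In particular $\chi'$ is of first order, while $\mu'$ is of second order.

## III. Scalar and tensor perturbation spectra

### A. General formulas to all orders

Let $Q=|\mathcal R(\tau=0)|^2$ for the normalized mode that has positive frequency as $\tau\to\infty$. Choose a pivot time and write $Q=We^{\mathcal F}$, with all background quantities evaluated there. Then

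$$
\Delta_s^2(k)=\frac{k^3Q}{2\pi^2}=\frac{H^2x^3}{4\pi^2M_{\rm Pl}^2A\lambda}\,e^{\mathcal F}.\tag{3.1}
$$

**Theorem 1.** *Suppose that, for all $\ell$ and all $j\ge1$,*

$$
0<\mu_-\le\mu\le\mu_+,\qquad \chi\ge-c_0,\qquad |\mu^{(j)}|\le c_j\varepsilon^j,\qquad |\chi^{(j)}|\le c_j\varepsilon^j\langle\chi\rangle .
$$

*Choose a pivot with $|y+\ln\langle\chi\rangle|\le c_0$. Then, for small $\varepsilon$ and every $n$,*

$$
\mathcal F=\mathcal F_0+\mathcal F_1+\dots+\mathcal F_n+O(\varepsilon^{n+1}).\tag{3.2}
$$

*Here $\mathcal F_j$ is a universal polynomial in the derivatives of $\mu$ and $\chi$, of total derivative order $j$, with coefficients smooth in $(\mu,\chi,y)$. For $j\geq1$, each of its terms is $O(\varepsilon^j)$. All bounds depend only on $n$, $\mu_\pm$ and the $c_j$, and the expansion may be differentiated in $y$.*

The proof is in Appendix A. Slow roll implies the hypotheses, and the pivot condition places the pivot within a bounded number of e-folds of freeze-out.

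It is convenient to work with the decaying solution $\varphi$ of Eq. (2.5), defined by $\varphi\to0$ and $z^2\partial_\tau\varphi\to1$ as $\tau\to0$. Its Wronskian with the vacuum mode is constant. Evaluating the Wronskian at both ends gives

$$
Q=\lim_{\tau\to\infty}\frac{z^2}{2k^2}\big[k^4\varphi^2+(\partial_\tau\varphi)^2\big].\tag{3.3}
$$

For constant $\mu$ and $\chi$, $z\varphi$ is proportional to the regular Coulomb function $F_{\mu-1/2}(-\chi,k^2\tau)$. This function has unit amplitude at infinity. At the origin it behaves as $2^{\mu-1/2}e^{\pi\chi/2}|\Gamma(w)|(k^2\tau)^{m}/\Gamma(2\mu+1)$ [15]. We thus recover the known frozen-coefficient result [10,11],

$$
\mathcal F_0=F_0-2\mu y,\qquad F_0=2\ln\Gamma(2\mu)-\pi\chi-\ln|\Gamma(w)|^2.\tag{3.4}
$$

Since $Q$ does not depend on the pivot, $2\mu+\partial_y\mathcal F+\mathcal F'=0$, where the prime is taken at fixed $y$. Order by order this reads

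$$
\partial_y\mathcal F_j=-\mathcal F_{j-1}'\qquad(j\ge1).\tag{3.5}
$$

It is therefore enough to find the $\mathcal F_j$ at $y=0$. We do this with a transformation that raises $\mu$ by about one.

**Lemma.** *Let $\mu$, $\chi$ and their derivatives be bounded, with $\mu\ge\mu_->0$. Let $h$ and $p$ be the bounded solutions of*

$$
h'+2\mu h=1,\qquad p'+2mp=2\chi h^2,\tag{3.6}
$$

*and put $G=h-ip/h$. Define a second background by*

$$
\tilde W=\tau^2|G|^2W,\qquad \tilde w=w+1+G'/G.\tag{3.7}
$$

*Then $Q=k^4\tilde Q$ for every $k$.*

*Proof.* The function $Wh$ is the decaying solution for $k=0$, and it is positive. Put $f=\varphi/(Wh)$, $T=\tau Wh^2$ and $U=p/h^2$. Equations (2.5) and (3.6) give

$$
\partial_\tau(T\partial_\tau f)+T\Big(k^4+\frac{2\chi k^2}{\tau}\Big)f=0,\qquad \partial_\tau(TU)=\frac{2\chi T}{\tau}.
$$

Define $\tilde\varphi=-T(\partial_\tau f+k^2Uf)/k^4$ and $\tilde z^{-2}=T(1+U^2)$. Differentiating twice gives

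$$
\tilde z^2\partial_\tau\tilde\varphi=f+k^2U\tilde z^2\tilde\varphi,\qquad \partial_\tau(\tilde z^2\partial_\tau\tilde\varphi)+\big[k^4\tilde z^2-k^2\partial_\tau(U\tilde z^2)\big]\tilde\varphi=0.\tag{3.8}
$$

The second equation is Eq. (2.5) with $\tilde\chi=\chi-U'/(1+U^2)$ and $\tilde W=\tau/\tilde z^2$. Since $G=h(1-iU)$, this is the background (3.7).

As $\tau\to0$, we have $f\to1$ and $T\partial_\tau f\to0$, so $\tilde\varphi\to0$. The first equation in (3.8) then gives $\tilde z^2\partial_\tau\tilde\varphi\to1$. Hence $\tilde\varphi$ is the decaying solution of the new background. Finally,

$$
\tilde z^2\big[k^4\tilde\varphi^2+(\partial_\tau\tilde\varphi)^2\big]=T\big[f^2+k^{-4}(\partial_\tau f)^2\big].
$$

Here $\sqrt Tf=z\varphi$ and $\sqrt T\partial_\tau f=z\partial_\tau\varphi+O(1/\tau)$. Equation (3.3) gives the claim. ∎

The ingredients of this transformation are classical. For constant coefficients it is the Infeld–Hull ladder of the Coulomb problem [16]. For $\chi=0$ it combines the dualities of Wands and of Brustein, Gasperini and Veneziano [17]. The use of a zero-energy solution to turn an energy-dependent equation into a first-order system is familiar from spectral theory [18].

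Iterating Eq. (3.6) gives the derivative expansions

$$
h=\sum_{i\ge0}\Big(-\frac1{2\mu}\partial_\ell\Big)^i\frac1{2\mu},\qquad p=\sum_{i\ge0}\Big(-\frac1{2m}\partial_\ell\Big)^i\frac{\chi h^2}{m}.\tag{3.9}
$$

**Theorem 2.** *Set $y=0$ and let $j\ge1$. Let $\mathcal S_j$ be the part of derivative order $j$ of*

$$
\ln\frac{|G|^2}{4}+\sum_{i<j}\mathcal F_i\big[w+1+G'/G\big],\tag{3.10}
$$

*where $G$ is expanded using Eq. (3.9). With $\mathcal E(s)=\Gamma(1+s)/\Gamma(1+s/2)^2$, and $[s^j]$ denoting a Taylor coefficient, let*

$$
\mathcal F_j^\infty=\mu^{(j)}\,[s^j]\,\frac2s\Big(\frac{(4\mu)^s}{\mathcal E(s)}-1\Big)-\pi\chi^{(j)}\,[s^j]\,\mu^s\mathcal E(s).\tag{3.11}
$$

*Then*

$$
\mathcal F_j(\mu)=\lim_{n\to\infty}\Big[\mathcal F_j^\infty(\mu+n)+\sum_{i=0}^{n-1}\mathcal S_j(\mu+i)\Big],\tag{3.12}
$$

*where $\chi$ and all derivatives of $\mu$ and $\chi$ are held fixed.*

*Proof.* The $\mathcal F_j$ are universal, so we may take $\mu$ and $\chi$ to be smooth functions of $\varepsilon\ell$ that are constant outside an interval. The bounded solutions of Eq. (3.6) are integrals with exponentially decaying kernels. They are therefore smooth in $(\varepsilon\ell,\varepsilon)$ with bounded derivatives, and Eq. (3.9) gives their Taylor series in $\varepsilon$. Thus Theorem 1 applies to both backgrounds of the Lemma.

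At $y=0$ we have $k^2\tau=1/2$, and the Lemma becomes

$$
\mathcal F[w]=\ln\frac{|G|^2}{4}+\mathcal F[w+1+G'/G].
$$

The term $G'/G$ contains at least one derivative. Comparing terms of order $j$ gives $\mathcal F_j(\mu)-\mathcal F_j(\mu+1)=\mathcal S_j(\mu)$. Appendix B shows that $\mathcal F_j-\mathcal F_j^\infty\to0$ as $\mu\to\infty$. Summing the difference equation proves Eq. (3.12). ∎

Each $\mathcal S_j$ is built from rational functions and derivatives of lower coefficients. The recursion therefore produces iterated sums of rational functions.

These sums may be differentiated term by term. By induction and the Euler–Maclaurin formula, each summand is analytic and has a large-$\mu$ expansion in $\mu^{-i}\ln^l\mu$, with coefficients polynomial in $\chi$. Because the limit exists, its non-summable terms cancel the increments of $\mathcal F_j^\infty$. What remains converges locally uniformly in complex $\mu$ and $\chi$.

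### B. Scalar spectrum

Let $\psi$ and $\psi_1$ be the digamma and trigamma functions. A subscript $+$ means $\mu\to\mu+1$. Define

$$
X=2\psi(2\mu)-\psi(w),\qquad Y=X+\frac{i\pi}2,\qquad \Sigma=2\chi\sum_{n\ge0}\frac{\psi(n+2m)}{|w+n|^2}.
$$

The four coefficient functions needed at second order are

$$
\begin{aligned}
\mathcal M&=|Y|^2-\frac{\pi^2}3, &\qquad \mathcal K&=\Sigma-\pi\,{\rm Re}\,\psi(w),\\
\mathcal L&=-\frac\pi2|\psi(w)|^2-\frac{\pi^3}{24}+\sum_{n\ge0}T_L(\mu+n), &\qquad \mathcal J&=\sum_{n\ge0}T_J(\mu+n),
\end{aligned}\tag{3.13}
$$

where

$$
\begin{aligned}
T_L&=\frac{1}{|w|^2}\Big[\chi\Big(|X_+|^2-\frac{\pi^2}{12}+\frac1{2m^2}\Big)-m\Sigma_+\Big]-\frac1m{\rm Im}\frac{X_+}{\bar w},\\
T_J&=\frac{4\chi^2\psi_1(2m+1)}{|w|^4}+{\rm Re}\,\frac{4im\chi\,\psi_1(w+1)-1}{4m^2\bar w^2}+\frac{\chi}{|w|^2}(\partial_\mu\mathcal K-\partial_\chi\mathcal M)_+ .
\end{aligned}
$$

The terms of all three series are $O(n^{-2}\ln^2n)$, so they converge absolutely. For a general pivot, set

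$$
\mathcal K_y=\mathcal K+2y\,{\rm Im}\,Y,\qquad \mathcal L_y=\mathcal L-y\mathcal K-y^2\,{\rm Im}\,Y.
$$

**Theorem 3.** *In slow roll, with a pivot as in Theorem 1, the scalar spectrum is given by Eq. (3.1) with*

$$
\boxed{\;\mathcal F=F_0-2\mu y+\mathcal K_y\chi'+\Big(|Y-y|^2-\frac{\pi^2}3\Big)\mu'+\mathcal L_y\chi''+(\partial_\chi\mathcal L_y+\mathcal J)\chi'^2+O(\varepsilon^3).\;}\tag{3.14}
$$

*The error is uniform for $-c_0\le\chi<\infty$.*

*Proof.* At $y=0$ write $\mathcal F_1=\mathcal K\chi'+\mathcal M\mu'$ and $\mathcal F_2=\mathcal L\chi''+\mathcal N\chi'^2+\cdots$, treating the four coefficients as unknown. The omitted terms of $\mathcal F_2$ contain $\mu'$ or $\mu''$ and are $O(\varepsilon^3)$ in slow roll. Omitting the same terms and those of higher order, Eq. (3.9) gives

$$
\ln G=\ln\frac{\bar w}{2\mu m}+\frac{i\chi'}{2m\bar w}+\Big[\frac1{2\mu^2}-\frac{i\chi}{m\bar w}\Big(\frac1\mu+\frac1{2m}\Big)\Big]\mu'-\frac{i\chi''}{4m^2\bar w}+\frac{\chi'^2}{8m^2\bar w^2}.
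$$

Put $I=Y_+-Y=1/\mu+1/m-1/w$. The real part of the square bracket equals $|I|^2/2$, and

$$
\tilde w=w+1-\frac{i\chi'}{\bar w}-\bar I\mu'+\frac{i\chi''}{2m\bar w}-\frac{\chi'^2}{2m\bar w^2},\qquad \tilde w'=w'-\frac{i\chi''}{\bar w}+\frac{\chi'^2}{\bar w^2}.
$$

Substitute these into Eq. (3.10) and use $dF_0=2\,{\rm Re}(Y\,dw)$. The four difference equations are

$$
\mathcal M-\mathcal M_+=|I|^2-2\,{\rm Re}(Y_+\bar I),\tag{3.15}
$$

$$
\mathcal K-\mathcal K_+=2\,{\rm Im}\frac{Y_+-1/(2m)}{\bar w},\tag{3.16}
$$

$$
\mathcal L-\mathcal L_+=\frac{\chi}{2m^2|w|^2}-\frac1m{\rm Im}\frac{Y_+}{\bar w}+\frac{\chi\mathcal M_+-m\mathcal K_+}{|w|^2},\tag{3.17}
$$

$$
\begin{aligned}
\mathcal N-\mathcal N_+={}&{\rm Re}\Big\{\frac1{\bar w^2}\Big[\frac1{4m^2}-\frac{Y_+}m+\psi_1(w+1)+\mathcal M_+-i\mathcal K_+\Big]\Big\}\\
&+\frac{4\chi^2\psi_1(2m+1)}{|w|^4}+\frac{(\chi\partial_\mu-m\partial_\chi)\mathcal K_+}{|w|^2}.
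\end{aligned}\tag{3.18}
$$

By Eq. (3.11), the required large-$\mu$ behaviour, up to vanishing terms, is

$$
\mathcal M\simeq\ln^2(4\mu)-\frac{\pi^2}{12},\qquad \mathcal K\simeq-\pi\ln\mu,\qquad \mathcal L\simeq-\frac\pi2\ln^2\mu-\frac{\pi^3}{24},\qquad \mathcal N\simeq0.
$$

The functions (3.13), with $\mathcal N=\partial_\chi\mathcal L+\mathcal J$, have this behaviour. It remains to check that they solve the equations.

The right side of Eq. (3.15) is $|Y|^2-|Y_+|^2$, which verifies $\mathcal M$. Shifting the index in $\Sigma$ and using partial fractions gives

$$
\Sigma-\Sigma_+=\frac{2\chi\psi(2m+1)}{|w|^2}-2\,{\rm Im}\frac{\psi(2m)-\psi(\bar w)}{w}.
$$

Adding $\pi\,{\rm Re}(1/w)$ reproduces Eq. (3.16). The right side of Eq. (3.17) equals

$$
T_L+\pi\,{\rm Re}\frac{\psi(w+1)}{\bar w}-\frac{\pi}{2|w|^2}=T_L-\frac\pi2\big(|\psi(w)|^2-|\psi(w+1)|^2\big),
$$

which verifies $\mathcal L$. Subtracting the $\chi$-derivative of Eq. (3.17) from Eq. (3.18) leaves $\mathcal J-\mathcal J_+=T_J$.

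Equation (3.5) restores the dependence on $y$, and Theorem 1 bounds the error. ∎

The spectral index and its running follow from Eq. (3.5):

$$
n_s-1=3-4\mu-2\mathcal F',\qquad \alpha_s=8\mu'+4\mathcal F''.\tag{3.19}
$$

Inserting Eq. (3.14) gives them with errors $O(\varepsilon^4)$ and $O(\varepsilon^5)$, respectively. Through second order,

$$
n_s-1=3-4\mu+4\chi'\,{\rm Im}\,Y-4\mu'({\rm Re}\,Y-y)-2\chi''\mathcal K_y-2\chi'^2\partial_\chi\mathcal K_y+O(\varepsilon^3).\tag{3.20}
$$

### C. Tensor spectrum

Tensor modes have linear dispersion, so Refs. [6–8] supply their spectrum to any required order. Let $\alpha_\star=2-\gamma_E-\ln2\simeq0.7296$. For $C=0$, the known first-order scalar spectrum is

$$
\ln\Delta^2_{\rm lin}=\ln\frac{H^2A^{1/2}}{8\pi^2M_{\rm Pl}^2B^{3/2}}-2\epsilon_1+\epsilon_A-\epsilon_B+\big[\alpha_\star-\ln(c_sx)\big]\Big(2\epsilon_1-\frac{\epsilon_A}2+\frac{3\epsilon_B}2\Big)+O(\varepsilon^2).\tag{3.21}
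$$

For slowly varying $g$, the substitution of Sec. II B gives

$$
\Delta_t^2=\frac{2H^2\sqrt g}{\pi^2M_{\rm Pl}^2}\,e^{\Theta_t+O(\varepsilon^2)},\qquad \Theta_t=-2\epsilon_1+\epsilon_g+\big[\alpha_\star-\ln(c_tx)\big]\Big(2\epsilon_1-\frac{\epsilon_g}2\Big).\tag{3.22}
$$

### D. Expressions at horizon crossing

Let $y_0=\ln(x^2\sqrt{C/A})$. Inserting Eq. (2.7) into Eq. (3.14) gives, for any ratio of the gradient terms,

$$
\Delta_s^2=\frac{H^2}{32\pi M_{\rm Pl}^2A^{1/4}C^{3/4}}\,\frac{e^{-\pi\chi_0}}{|\Gamma(\frac54+i\chi_0)|^2}\;e^{\Theta_s+O(\varepsilon^2)},\tag{3.23}
$$

$$
\Theta_s=-\frac{\epsilon_\tau}2\big(1+4\chi_0\,{\rm Im}\,Y\big)+\frac{\epsilon_\mu}2({\rm Re}\,Y-y_0)-\frac12\mathcal K_{y_0}\,\partial_N\chi_0 .\tag{3.24}
$$

Here $Y$ and $\mathcal K$ are evaluated at $\mu=3/4$ and $\chi=\chi_0$. The last term is the one that cannot be obtained from the frozen-coefficient solution. For bounded $\ln(c_tx)$, the tensor-to-scalar ratio is

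$$
r=\frac{64}{\pi}\,g^{1/2}A^{1/4}C^{3/4}\,e^{\pi\chi_0}\,\big|\Gamma(\tfrac54+i\chi_0)\big|^2\,e^{\Theta_t-\Theta_s+O(\varepsilon^2)}.\tag{3.25}
$$

If the sound speed passes through zero at the pivot $y_0=0$, the correction to the ghost inflation amplitude is

$$
\Theta_s=-\frac{\epsilon_\tau}2+\frac12\Big(\frac\pi2-\gamma_E-\ln2\Big)\epsilon_\mu+\frac\pi2\,\psi(\tfrac54)\,\partial_N\chi_0 .\tag{3.26}
$$

In the opposite regime, let $B>0$ and $\beta=AC/B^2=1/(16\chi_0^2)=O(\varepsilon)$, and put $\epsilon_\beta=\partial_N\ln\beta$. Appendix C gives, at $c_sk=aH$,

$$
\ln\frac{\Delta_s^2}{\Delta_{\rm lin}^2}=-\frac54\beta\Big[1+\frac{16}{15}\epsilon_1+\frac7{30}\epsilon_A+\frac{13}{10}\epsilon_B+\Big(\frac{13}{10}-\alpha_\star\Big)\epsilon_\beta\Big]-\frac{\beta^2}8+o(\varepsilon^2).\tag{3.27}
$$

Here $\Delta^2_{\rm lin}$ is the full spectrum for the same $A$ and $B$ with $C=0$.

### E. Comparison with earlier results

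As $\chi_0\to\infty$, the expansions in Appendix C show that $\epsilon_C$ cancels from Eq. (3.23), which reduces to Eq. (3.21). In the same limit, for canonical inflation, the $\mu'$ term of Eq. (3.14) gives the known coefficient $\pi^2/24-\alpha_\star^2/2$ of $\epsilon_2\epsilon_3$ [5,6].

Reference [13] uses the small parameters

$$
(\delta_1,\sigma_1,\zeta_1,\kappa_1)=\frac{1}{M_{\rm Pl}^2\epsilon_1}\Big(\frac{M_2^4}{H^2},\ \frac{\bar M_1^3}{H},\ \bar M_2^2,\ \bar M_3^2\Big)
$$

and their flows $\delta_2=\partial_N\ln\delta_1$, and so on. Put $Z=\zeta_1+\kappa_1>0$. Up to terms of third order, Eq. (2.4) gives

$$
\frac A{\epsilon_1}=1+2\delta_1+\epsilon_1\sigma_1,\qquad \frac B{\epsilon_1}=1+\frac{\sigma_1}2(1+\epsilon_1+\epsilon_2+\sigma_2)-\frac{\epsilon_1Z}2,\qquad \frac C{\epsilon_1}=\frac Z2 .
$$

Let $\Delta^2_{\rm can}$ be the spectrum of canonical inflation with the same $H(N)$. Equations (3.21) and (3.27) give, at $k=aH$,

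$$
\begin{aligned}
\ln\frac{\Delta_s^2}{\Delta^2_{\rm can}}={}&\delta_1-\frac34\sigma_1-\frac58Z-\delta_1^2+\frac3{16}\sigma_1^2-\frac{Z^2}{32}-\frac58Z(2\delta_1-\sigma_1)\\
&+\delta_1\big[2\epsilon_1+\epsilon_2+(2-\alpha_\star)\delta_2\big]-\sigma_1\Big[\frac34\epsilon_1+\epsilon_2+\frac{5-3\alpha_\star}4\sigma_2\Big]\\
&+\frac Z{24}(2\epsilon_1-23\epsilon_2)-\frac58\Big(\frac{13}{10}-\alpha_\star\Big)(\zeta_1\zeta_2+\kappa_1\kappa_2)+o(\varepsilon^2).
\end{aligned}\tag{3.28}
$$

The first-order terms reproduce the new contributions to the second-order spectral index in Ref. [13]. The coefficient $90/181-9/8\simeq-0.628$ in its turning-point amplitude becomes exactly $-5/8$. The terms containing $\delta_n$ but none of $\sigma_n,\zeta_n,\kappa_n$ also agree, once its constant $D_p^\star\simeq-0.7284$ is replaced by $-\alpha_\star$.

Other second-order terms differ. For example, the coefficient of $\sigma_1^2$ in the spectrum is $15/32$ rather than $-57/32$. This difference comes from the reduced action, since Ref. [13] does not aim to keep every term that contributes at this order.

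## IV. Conclusion and outlook

We have obtained the slow-roll expansion of the scalar spectrum of the action (2.1) to all orders, without expanding in the quartic term or neglecting the mixing with gravity. Equation (3.12) generates every coefficient, and Eq. (3.14) is the explicit second-order result. One error estimate covers k-inflation, ghost inflation and the region between them. The arbitrary-order expansion for linear dispersion is its $\chi\to\infty$ limit.

The expansion is asymptotic. We have not shown that it converges, and we have not computed the constants in the remainder. As is usual in slow-roll calculations, we assumed slow variation at all times and an adiabatic initial state, so sharp features are outside the scope of the result. It would be useful to find a corresponding recursion for the sixth-order dispersion relations of the extended EFT, whose frozen-coefficient modes are no longer Coulomb functions.

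## Appendix A: Proof of Theorem 1

Let a star denote the pivot, and put $u=\ell-\ell_*$ and $\rho=k^2\tau=e^{y+u}/2$. Since $Q\propto W_*$, we may set $W_*=1$. The mode equation is

$$
\varphi''-2\mu\varphi'+\Omega^2\varphi=0,\qquad \Omega^2=\rho^2+2\chi\rho.\tag{A.1}
$$

Replace $\mu(\ell_*+u)$ by $\mu(\ell_*+tu)$, and likewise $\chi$, with $0\le t\le1$. We shall prove that $|\partial_t^j\ln Q|\lesssim\varepsilon^j$. Taylor's theorem then gives Eq. (3.2), with $\mathcal F_j=\partial_t^j\ln Q|_{t=0}/j!$.

For small $\varepsilon$, the ratio $\langle\chi\rangle/\langle\chi_*\rangle$ lies between $e^{-|u|/4}$ and $e^{|u|/4}$. Using the pivot condition and $\chi\ge-c_0$, we can fix a constant $u_0$ such that

$$
\Omega^2\asymp\rho^2+\rho\langle\chi\rangle,\qquad \tfrac14\le\Omega'/\Omega\lesssim1\qquad(u\ge u_0),\tag{A.2}
$$

and $\Omega(u_0)\asymp1$. Here $\lesssim$ and $\asymp$ involve only the constants allowed in the theorem.

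**Late times, $u\le u_0$.** The function $P=\varphi'/W$ satisfies

$$
P(u)=1-\int_{-\infty}^u\mathcal G(u,v)P(v)\,dv,\qquad \mathcal G(u,v)=\int_v^u\Omega^2(s)\frac{W(v)}{W(s)}\,ds,
$$

and $\varphi=\int_{-\infty}^uWP\,dv$. In this region $|\partial_t^j\Omega^2|\lesssim\varepsilon^j(1+|u|)^je^{u/2}$. Also $W(v)/W(s)\le e^{-2\mu_-(s-v)}$. Hence

$$
|\partial_t^j\mathcal G|\lesssim\varepsilon^j(1+|v|)^{2j}e^{cv},\qquad c=\min(\mu_-,\tfrac14).
$$

The bound is integrable, so the Volterra series converges and may be differentiated in $t$. The $j$th derivatives of $(\varphi,\varphi')$ at $u_0$ are therefore $O(\varepsilon^j)$.

This vector is also bounded away from zero. Indeed, $P\ge1/2$ at a fixed, sufficiently negative $u$, and Eq. (A.1) has bounded coefficients between that point and $u_0$. Gronwall's inequality, applied toward $u=-\infty$, shows that every solution tends to a constant with vanishing derivative. This justifies the late-time evaluation of the Wronskian in Eq. (3.3).

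**Early times, $u\ge u_0$.** Use the phase $\xi=1+\int_{u_0}^u\Omega\,du$ as the time variable. Equation (A.2) gives $\xi\asymp\Omega$ and $1+u\lesssim1+\ln\xi$. With $\Lambda=\frac12\ln(\Omega/W)$, the function $v=e^\Lambda\varphi$ obeys

$$
v_{\xi\xi}+(1-V)v=0,\qquad V=\Omega^{-2}\big(\Lambda''+\Lambda'^2-\Lambda'\Omega'/\Omega\big).
$$

Each $t$-derivative of $\mu$, of $\ln\Omega$, or of their $u$-derivatives costs a factor $\varepsilon(1+u)$. At fixed $\xi$, the $t$-derivative is $\partial_t-\mathfrak b\,\partial_u$, where

$$
\mathfrak b(u)=\int_{u_0}^u\frac{\Omega(s)}{\Omega(u)}\,\partial_t\ln\Omega(s)\,ds .
$$

The ratio in the integrand is at most $e^{-(u-s)/4}$, and $\mathfrak b'=\partial_t\ln\Omega-\mathfrak b\,\Omega'/\Omega$. So $\mathfrak b$ and its $u$-derivatives are $O(\varepsilon)$ times powers of $1+u$. Each further $t$-derivative costs $\varepsilon$ times another such power. At fixed $\xi$ we obtain

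$$
|\partial_t^jV|\lesssim\varepsilon^j\,\xi^{-2}(1+\ln\xi)^{l}\tag{A.3}
$$

for some $l$ depending on $j$.

Write $v=b_1\cos\xi+b_2\sin\xi$ by variation of constants. The vector $(b_1,b_2)$ obeys a linear system whose matrix is $V$ times a bounded matrix independent of $t$. By Eq. (A.3), the transfer matrix to $\xi=\infty$ and its inverse are bounded, and its $j$th $t$-derivative is $O(\varepsilon^j)$. Equation (3.3) reads $Q=\frac12(b_1^2+b_2^2)|_{\xi=\infty}$. Thus $Q\asymp1$ and $|\partial_t^j\ln Q|\lesssim\varepsilon^j$, as claimed.

At $t=0$, the $t$-derivatives insert factors $u^i\mu_*^{(i)}$ and $u^i\chi_*^{(i)}$ into convergent integrals for a constant background. This proves the polynomial form of $\mathcal F_j$ and bounds each monomial. Derivatives with respect to $y$, $\mu_*$ and $\chi_*$ are estimated in the same way, without the factor $\varepsilon$. ∎

For $\chi>0$, rescale $(\chi,\rho)\to(L\chi,\rho/L)$ and let $L\to\infty$. Then $\Omega^2\to2\chi\rho$, and all the bounds above are uniform in $L$. By dominated convergence, each $\mathcal F_j$ tends to its value for linear dispersion.

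## Appendix B: The limit of large $\mu$

We use the family of Appendix A with $y=0$ and $W_*=1$, and work order by order in $t$ at $t=0$. The coefficients of the mode equation are then polynomial in $u$, apart from powers of $\rho$, so $\rho$ may be taken complex. We fix $\chi_*$ and all derivatives at the pivot, and let $\mu_*\to\infty$.

The function $\Psi=(\rho/W)^{1/2}\varphi$ satisfies

$$
\Psi_{\rho\rho}+\Big[1+\frac{2\chi}{\rho}-\frac{\mu^2-\mu'-\frac14}{\rho^2}\Big]\Psi=0.
$$

Put $\Phi=\rho+\int_0^u\chi\,du$. The function $e^{i\Phi}$ solves this equation up to a relative term $\rho^{-2}$ times a polynomial in $u$. The standard Volterra construction [19] therefore gives a solution $e^{i\Phi}[1+o(1)]$ throughout $0\le\arg\rho\le\pi/2$, at each order in $t$.

Its Wronskian with $\Psi$ is constant. On the real axis, $\Psi\simeq\mathcal Ae^{-i\Phi}+{\rm c.c.}$ and $Q=2|\mathcal A|^2$. Evaluating the Wronskian on the imaginary axis instead gives $\mathcal A=\lim\Psi e^{i\Phi}$.

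Take $\rho=i\varrho$, so that $u=\ln(2\varrho)+i\pi/2$. With $f$ as in the Lemma, define $\eta=f'/f$ and $\hat\mu=\mu+h'/h$. Then

$$
\eta'+\eta^2+2\hat\mu\eta=\varrho^2-2i\chi\varrho,\qquad \eta\to0\quad(\varrho\to0),\tag{B.1}
$$

$$
\ln\mathcal A=\ln h(0)+\lim_{\varrho\to\infty}\Big[\frac12\ln\rho+i\rho+\int_0^u(\hat\mu+i\chi)\,du+\int_{-\infty+i\pi/2}^u\eta\,du\Big].\tag{B.2}
$$

Set $\omega=(\mu_*^2+\varrho^2)^{1/2}$ and $\delta\mu=\hat\mu-\mu_*$. Write $\eta=\omega-\mu_*+\eta_0+\eta_1$, where

$$
\eta_0=-\frac{\varrho^2}{2\omega^2}-\delta\mu\Big(1-\frac{\mu_*}{\omega}\Big)-\frac{i\chi\varrho}{\omega}.
$$

Equation (B.1) becomes

$$
\eta_1'+2(\omega+\eta_0+\delta\mu)\eta_1+\eta_1^2=-\eta_0'-\eta_0^2-2\,\delta\mu\,\eta_0 .
$$

At each order the right side is bounded by $\varrho/\omega$ times a power of $1+|u|$, uniformly in $\mu_*$. For large $\mu_*$, the real part of the damping coefficient at $t=0$ exceeds $\omega$. Integration from $\varrho=0$ therefore gains a factor $1/\omega$.

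A contraction argument at order $t^0$, followed by induction on the linear equations at higher orders, gives $|\eta_1|\lesssim\varrho\,\omega^{-2}(1+|u|)^l$. Hence $\int\eta_1\,du=O(\mu_*^{-1}\ln^l\mu_*)$. By Eq. (3.9), the $t$-dependent part of $\ln h$ is $O(1/\mu_*)$ times a polynomial in $u$. We may thus drop the $t$-dependence of $\ln h(0)$ and replace $\delta\mu$ by $\mu-\mu_*$, with errors of the same type.

With $\delta\chi=\chi-\chi_*$, the remaining $t$-dependent part of Eq. (B.2) is linear:

$$
\lim_{\varrho\to\infty}\Big\{\int_0^u(\delta\mu+i\,\delta\chi)\,du-\int_{-\infty+i\pi/2}^u\Big[\delta\mu\Big(1-\frac{\mu_*}{\omega}\Big)+\frac{i\,\delta\chi\,\varrho}{\omega}\Big]du\Big\}.
$$

Since $u^j/j!=[s^j]e^{su}$, it suffices to evaluate this for $\delta\mu=e^{su}$ and for $\delta\chi=e^{su}$. Both limits are analytic for $|s|<1$ and reduce to beta integrals. They are, respectively,

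$$
-\frac1s+\frac{(2i\mu_*)^s}{2}\,{\rm B}\Big(\frac s2,\frac{1-s}2\Big),\qquad -\frac is-\frac{i(2i\mu_*)^s}{2}\,{\rm B}\Big(\frac{1+s}2,-\frac s2\Big).
$$

For real $s$, the reflection and duplication formulas reduce twice their real parts to $\frac2s[(4\mu_*)^s/\mathcal E(s)-1]$ and $-\pi\mu_*^s\mathcal E(s)$. This proves $\mathcal F_j-\mathcal F_j^\infty=O(\mu^{-1}\ln^l\mu)$. ∎

## Appendix C: Weak quartic dispersion

Let $B_j$ be the Bernoulli polynomials, and put $\nu=2\mu$ and $P=2\psi(\nu)-\ln\chi$. Stirling's series gives

$$
F_0=\ln\frac{\Gamma(\nu)^2}{2\pi\chi^{\nu}}-\frac{B_3(m)}{3\chi^2}+\frac{B_5(m)}{10\chi^4}+O(\chi^{-6}).\tag{C.1}
$$

For $\Sigma$ we use the Mellin–Barnes representation

$$
\Sigma=\frac1{2\pi i}\int_{{\rm Re}\,s=3/2}\frac{\pi\chi^{s-1}}{\sin(\pi s/2)}\,\mathcal Z(s)\,ds,\qquad \mathcal Z(s)=\sum_{n\ge0}\frac{\psi(n+2m)}{(n+m)^s}.
$$

The expansion $\psi(v+m)\sim\ln v+\sum_{j\ge1}(-1)^{j+1}B_j(m)/(jv^j)$ continues $\mathcal Z$ to the left in terms of Hurwitz zeta functions. On shifting the contour, the poles at $s=1,-1,-3$ cancel the expansion of $-\pi\,{\rm Re}\,\psi(w)$ in $\mathcal K$. At $s=0$ and $s=-2$, $\mathcal Z$ has residues $\mu$ and $B_3(m)/3$.

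Its finite parts there follow by summation by parts. The required antidifferences of $1$ and $(n+m)^2$ are $n+2m-1$ and $[B_3(n+m)+B_3(m)]/3$. Both are divisible by $n+2m-1$, so the remaining sums are polynomial. With the Euler–Maclaurin formula for the tail, the finite parts are, respectively,

$$
\nu-\frac12-\nu\psi(\nu),\qquad \frac{\nu(7\nu^2-1)}{144}-\frac{\nu^2-1}{24}\big[1+2\nu\psi(\nu)\big].
$$

It follows that

$$
\mathcal K=\frac{2\nu-1-\nu P}{\chi}+\frac1{\chi^3}\Big[\frac{\nu^2-1}{12}(1+\nu P)-\frac{\nu(7\nu^2-1)}{72}\Big]+O\Big(\frac{\ln\chi}{\chi^5}\Big).\tag{C.2}
$$

Now take $\nu=3/2$, $\chi^{-2}=16\beta$ and $c_sx=1$, so that $P-y_0=2\alpha_\star$. The terms of $F_0$ that vanish with $\beta$ are $-\frac54\beta-\frac18\beta^2$. The terms of order $\beta$ in ${\rm Re}\,Y$, $\chi\,{\rm Im}\,Y$ and $\chi\mathcal K_{y_0}$ are

$$
-\frac{23}6\beta,\qquad -\frac54\beta,\qquad \Big(5\alpha_\star-\frac{13}4\Big)\beta .
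$$

Insert them into Eq. (3.24), using $\partial_N\ln\chi_0=-\epsilon_\beta/2$ and $\epsilon_C=\epsilon_\beta+2\epsilon_B-\epsilon_A$. By the last paragraph of Appendix A, the second-order terms differ from their values for linear dispersion by $o(\varepsilon^2)$. This proves Eq. (3.27).
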